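\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\rc}[1]{\|#1\|_{\mathrm{rc}}}
\newcommand{\Tpre}{T_{\mathrm{pre}}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\question}[1]{\begin{center}\fbox{\parbox{0.88\textwidth}{\centering #1}}\end{center}}

\title{Spectral Clustering Oracles with Optimal Error\\ in Birthday Paradox Time}
\author{Claude}
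\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that the vertices of a graph can be partitioned into $\varphi$-expanders of outer conductance at most $\epsilon$. A clustering oracle preprocesses such a graph in sublinear time and then reports the cluster of any queried vertex. For $k$ clusters of size $\approx n/k$ and constant $\varphi$, the oracle of Kapralov, Kochetkova and Wrzos-Kaminska has query time $\approx (n/k)^{1/2}\, n^{O(\epsilon\log(1/\epsilon))}$ and misclassifies an $O(\epsilon^{1/3}\log^2(1/\epsilon))$ fraction of the graph.

We give an oracle with query time $\approx m^{1/2+O(\epsilon/\varphi^2)}$ and preprocessing time $\approx n/m^{1/2-O(\epsilon/\varphi^2)}$, where $m$ is any lower bound on the cluster sizes. It recovers \emph{every} cluster up to relative error $O(\epsilon/\varphi^2)$, for any number of clusters and with no balance assumption. At the cost of a factor depending only on $\varphi$, the error drops to $O(\epsilon/\varphi)$, which is best possible.

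The oracle can trade preprocessing time for query time. We prove a lower bound showing that, for constant $\varphi$, this tradeoff is optimal up to the constant multiplying $\epsilon$ in the exponent.
\end{abstract}

\section{Introduction}

Consider a $d$-regular graph on $n$ vertices that splits into clusters $C_1,\dots,C_k$, each of which induces a $\varphi$-expander and sends at most an $\epsilon$ fraction of its edges to the rest of the graph. A \emph{clustering oracle} inspects a small part of the graph, stores a small data structure, and then assigns a label to any vertex on demand. The classes $\wh C_1,\dots,\wh C_k$ defined by the labels should be close to the clusters. Throughout the paper we write
\[
\gamma=\epsilon/\varphi^2
\]
and assume that $\gamma$ is at most a small absolute constant.

Walks from two vertices of a cluster of size $m$ begin to collide once there are about $\sqrt m$ of them, so $\sqrt m$ is the natural target for the query time. Kapralov, Kochetkova and Wrzos-Kaminska \cite{KKW26} came close to this target when all clusters have size $\Theta(n/k)$. Up to $\poly(\log n/\epsilon)$ factors, their oracle has
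\begin{equation}\label{eq:kkw}
\text{query time }\sqrt{n/k}\cdot n^{O(\gamma\log(1/\epsilon))}(1/\epsilon)^{O(\log(1/\gamma))}
\quad\text{and}\quad
\sum_i|\wh C_i\triangle C_i|=O\big(\gamma^{1/3}\log^2(1/\gamma)\big)\,n,
\end{equation}
and its preprocessing time is $k$ times its query time.

\paragraph{Accuracy.} The error in \eqref{eq:kkw} is roughly the cube root of what the model permits. It is also an average, so some clusters may be lost entirely. Guarantees for each cluster are known, but they are weaker than one would like. For constant $\varphi$, Sinop \cite{Sin16} gets relative error $O(\sqrt\epsilon)$ in polynomial time. Gluch et al.\ \cite{GKL21} get $O(\epsilon\log k)$ for balanced clusters, with preprocessing exponential in $k$.

\question{Can every cluster be recovered up to error $O(\epsilon)$, whatever the number and the sizes of the clusters?}

\paragraph{Running time.} The overhead in \eqref{eq:kkw} has an extra $\log(1/\epsilon)$ in the exponent, and it is a power of $n$ rather than of $n/k$. For large $k$ it dominates the birthday term. The lower bound in \cite{KKW26} concerns estimating $k$, and does not cover the tradeoff between preprocessing and queries.

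\question{Is query time $(n/k)^{1/2+O(\epsilon)}$ achievable, and how much preprocessing does a given query time require?}

\paragraph{Our contribution.} We answer both questions, with a single oracle.

\begin{thm}[Clustering oracle; informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Suppose that all clusters have at least $m$ vertices. There is a clustering oracle that finds $k$, satisfies $|\wh C_i\triangle C_i|=O(\epsilon/\varphi^2)|C_i|$ for every $i$, and has
\begin{itemize}[nosep]
\item preprocessing time and space $\approx n\cdot m^{-1/2+O(\epsilon/\varphi^2)}$,
\item query time $\approx m^{1/2+O(\epsilon/\varphi^2)}$.
\end{itemize}
The error improves to $O(\epsilon/\varphi)|C_i|$ at the cost of a factor that depends only on $\varphi$.
\end{thm}

Here $\approx$ hides a factor $\varphi^{-2}\polylog n$. In the setting of \cite{KKW26} we take $m=\Theta(n/k)$ and get query time $\approx(n/k)^{1/2+O(\gamma)}$ for all $k$. Since $m$ is only a lower bound, we may also choose a smaller value. For each $1\le T\le\sqrt m$ this gives query time $\approx T^{1+O(\gamma)}$ after preprocessing time $\approx n/T^{1-O(\gamma)}$. The extreme choice $m=1$ is already of interest.

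\begin{cor}\label{cor:linear}
For arbitrary $k$ and arbitrary cluster sizes, all clusters can be recovered up to relative error $O(\epsilon/\varphi^2)$ in total time $n\varphi^{-2}\polylog n$.
\end{cor}

The next theorem shows that neither the error nor the tradeoff can be improved. It is proved in Appendix~\ref{app:lower}.

\begin{thm}[Lower bounds]\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds for all $\varphi\le 1/100$, all $0<\epsilon\le\varphi/50$, all even $k$ and all sufficiently large even $m$.
\begin{enumerate}[label=(\arabic*),nosep]
\item Some graph has two $(\varphi,\epsilon)$-clusterings, each into $k$ clusters of size $(1\pm0.01)m$, that disagree on a $c\epsilon/\varphi$ fraction of the vertices.
\item Let $n=km$. Consider an oracle for $\lfloor1/\varphi\rfloor$-regular graphs having a $(\varphi,\epsilon)$-clustering into $k$ clusters of size $(1\pm0.01)m$. Suppose that its misclassification rate is at most $1/100$ with probability $9/10$, and that it makes at most $\Tpre\ge1$ probes in preprocessing and $T\ge1$ probes per query. Then
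\[
T\ \ge\ c\cdot\min\Big\{(n/\Tpre)^{1+c\epsilon/\varphi},\ m^{1/2+c\epsilon/\varphi}\Big\}.
\]
\end{enumerate}
\end{thm}

\begin{remark}[What remains open]
For constant $\varphi$ the bounds match, up to polylogarithmic factors and the constant multiplying $\epsilon$ in the exponent. As $\varphi\to0$, a gap between $\epsilon/\varphi$ and $\epsilon/\varphi^2$ remains in the exponent. This is the gap in Cheeger's inequality. If the clusters have spectral gap $\lambda$, our proof gives exponent $O(\epsilon/\lambda)$, and the hard instances have $\lambda=\Theta(\varphi)$. We also do not know whether error $O(\epsilon/\varphi)$ is possible with only $\poly(1/\varphi)$ overhead; ours is exponential. Finally, Theorem~\ref{thm:lower} bounds the probes made in preprocessing, not the space.
\end{remark}

\paragraph{Prior work.} Collision counting for expansion testing goes back to Goldreich and Ron \cite{GR11}. It was extended to many clusters in \cite{CPS15,CKK18}, and clustering oracles were developed in \cite{Pen20,GKL21,SP23,KKW26}. The table summarizes the closest results for constant $\varphi$, omitting $\poly(\log n/\epsilon)$ factors and other factors that depend only on $\epsilon$.

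\begin{center}\small
\begin{tabular}{lllll}
\hline
 & error & query time & preprocessing & cluster sizes\\
\hline
\cite{Sin16} & $O(\sqrt\epsilon)$, each cluster & -- & $\poly(n)$ & arbitrary\\
\cite{GKL21} & $O(\epsilon\log k)$, each cluster & $k^{O(1)}n^{1/2+O(\epsilon)}$ & $2^{\poly(k/\epsilon)}n^{1/2+O(\epsilon)}$ & $\Theta(n/k)$\\
\cite{KKW26} & $O(\epsilon^{1/3}\log^2\frac1\epsilon)$, overall & $\sqrt{n/k}\;n^{O(\epsilon\log\frac1\epsilon)}$ & $\sqrt{nk}\;n^{O(\epsilon\log\frac1\epsilon)}$ & $\Theta(n/k)$\\
this paper & $O(\epsilon)$, each cluster & $m^{1/2+O(\epsilon)}$ & $n\,m^{-1/2+O(\epsilon)}$ & at least $m$\\
\hline
\end{tabular}
\end{center}

\paragraph{Comparison to recent work.} Kapralov and Kochetkova \cite{KK26} decide whether two vertices share a cluster $C$ when the rest of the graph is arbitrary. They need no preprocessing, take time $|C|^{1/2+O(\log\log(1/\gamma)/\log(1/\gamma))}$, and err on an $O(\gamma^{1/50})$ fraction of each cluster. Their model is more general than ours and their bounds are weaker; we do not handle arbitrary noise. Shen, Zhu, Peng and Huang \cite{SZPH26} reduce the working memory of the oracles of \cite{GKL21,SP23}, keeping their error and their polynomial dependence on $k$. They also prove a space--time lower bound for algorithms that only see endpoints of random walks. Theorem~\ref{thm:lower} allows arbitrary probes. Fichtenberger et al.\ \cite{FKK25} go below error $\epsilon$ by using side information. For balanced clusters, the \emph{overall} error of $k$-means on the spectral embedding is known to be independent of $k$ \cite{MS22}.

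\paragraph{Origins of the techniques.} Filtering random walks by a polynomial with small coefficients is the idea of \cite{KKW26}. Our polynomial is built from the classical majority amplifier (see \cite{BNRW07}); a different binomial filter appears in \cite{KK26}. Our rounding follows the outline of Sinop \cite{Sin16}: remove the clusters found so far, find new ones, improve them, and resolve overlaps. Resolving overlaps by an ordering is in the spirit of \cite{GKL21}. Flows and nonlinear diffusions have been used to beat Cheeger's inequality in \cite{AL08,WFH17,FWY20,LG20}, and \cite{LG20} considers Huber-type energies. Our hard instance is the noisy parity construction of \cite{CKK18}, and we analyze it through the percolation view of broadcasting on trees \cite{EKPS00}.

\section{Technical overview}

\paragraph{Graph access model.} The graph $G=(V,E)$ is $d$-regular, with self-loops and parallel edges allowed. A \emph{probe} returns the $j$-th neighbor of a given vertex. Probes and arithmetic operations take unit time. Graphs of maximum degree $d$ are covered by adding self-loops.

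\begin{defn}[Clustering]
A partition $C_1,\dots,C_k$ of $V$ is a \emph{$(\varphi,\epsilon)$-clustering}, for $\varphi\in(0,1]$ and $\epsilon>0$, if every $C_i$ satisfies $|E(C_i,V\setminus C_i)|\le\epsilon d|C_i|$, and $|E(X,C_i\setminus X)|\ge\varphi d|X|$ for all $X\subseteq C_i$ with $|X|\le|C_i|/2$.
\end{defn}

\begin{defn}[Clustering oracle]
An oracle has a randomized preprocessing stage. Afterwards, its answer to a vertex $x$ is a label in $[k]$ or the symbol $\bot$, determined by $x$, the stored data and the graph. Let $\wh C_i$ be the set of vertices with label $i$. The oracle has \emph{error $\alpha$} if, after renaming labels, $|\wh C_i\triangle C_i|\le\alpha|C_i|$ for every $i$. Its \emph{misclassification rate} is $\frac1n\sum_i|\wh C_i\triangle C_i|$, under the best renaming.
\end{defn}

If an oracle has error $\alpha$, then replacing $\bot$ by a fixed label gives a partition with misclassification rate at most $2\alpha$. This is the guarantee considered in \cite{KKW26}.

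The rest of this section is informal. Let $M$ be the lazy random walk matrix, and let $\Pi$ be the projection onto vectors that are constant on each cluster.

\subsection{A filter with smaller coefficients}
We want a polynomial $p$ with $p(M)\approx\Pi$ that uses only walks of length at least $\approx\varphi^{-2}\log m$. Its coefficients determine the overhead. The $\log(1/\epsilon)$ in \eqref{eq:kkw} comes from approximating a function on the short interval $[1-\epsilon,1]$. We first pass to $M^s$ with $s\approx1/\epsilon$, whose eigenvalues lie in $[0,0.1]\cup[0.9,1]$. A majority polynomial of degree $O(1+\gamma\log m)$ in $M^s$ then suffices, and its coefficients are $O(m^{O(\gamma)})$.

\subsection{Obtaining cluster representatives}
A single representative per cluster is too noisy. We instead sample a set $S$ of \emph{landmarks}, with $m^{O(\gamma)}\log n$ of them per $m$ vertices. Collisions among their walks give a sparse matrix $K$ that is close, in operator norm, to the cluster projection on $S$.

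It remains to round $K$ in nearly linear time. Closeness in operator norm does not make any particular cluster concentrated in the spectral embedding, because noise from many other clusters can pile up on it. It does make half of the clusters concentrated. We find those, subtract them, and repeat. Two facts make this work. A small ball in the embedding that holds nearly the maximum possible number of points must be close to a single cluster, so candidates are easy to verify. And one multiplication by $K$ resets the error of a candidate to an absolute level, so errors do not accumulate.

\subsection{Answering queries and reducing the error}
Labeled landmarks give a classifier for each cluster, and these classifiers may overlap heavily on a given cluster. We show that there is a priority order under which every cluster loses little, and that it can be learned by sampling. This yields an oracle with error $1/10$. A majority vote over short random walks reduces the error to $O(\epsilon/\varphi^2)$. To reach $O(\epsilon/\varphi)$ we run a diffusion in which the flow across each edge is capped. The cap slows leakage between clusters by a factor $\varphi$, while mixing inside a cluster keeps its rate $\varphi^2$.

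\section{Preliminaries and Notation}\label{sec:prelims}

Fix a $(\varphi,\epsilon)$-clustering and a number $m\ge1$ with $|C_i|\ge m$ for all $i$. Let $M=\frac12(I+A/d)$, where $A$ is the adjacency matrix, and let $\Pi=\sum_i\1_{C_i}\1_{C_i}^\top/|C_i|$. Put
\[
\lambda=\varphi^2/4,\qquad t_0=2\lceil\lambda^{-1}\ln m\rceil .
\]
We write $\|\cdot\|$ for the Euclidean and operator norms. The notation $O^*$ hides a factor $\varphi^{-2}\polylog n$; the factor $\varphi^{-2}$ comes from the length of the walks. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$, for a constant $c$ that can be made as large as we like.

We use the standard fact that orthogonal projections of equal rank satisfy
\begin{equation}\label{eq:proj}
\|P_1-P_2\|=\|(I-P_2)P_1\|.
\end{equation}

\begin{lemma}[see \cite{GKL21}]\label{lem:spec}
Every vector $u$ satisfies $u^\top(I-M)u\ge\lambda\|(I-\Pi)u\|^2$. The matrix $M$ has $k$ eigenvalues in $[1-\epsilon,1]$, and the others lie in $[0,1-\lambda]$. The projection $P$ onto its top $k$ eigenvectors satisfies $\|P-\Pi\|\le2\sqrt\gamma$.
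\end{lemma}
\begin{proof}
We have $u^\top(I-M)u=\frac1{2d}\sum_{xy\in E}(u_x-u_y)^2$. Dropping the edges between clusters and applying Cheeger's inequality in each cluster gives the first claim. If $u=\Pi u$, only edges between clusters contribute, and the form is at most $\epsilon\|u\|^2$. The eigenvalue bounds follow by the Courant--Fischer theorem. A unit vector $u$ in the range of $P$ thus has $\lambda\|(I-\Pi)u\|^2\le\epsilon$. Now apply \eqref{eq:proj}.
\end{proof}

The next three lemmas are proved in Appendices \ref{app:poly}--\ref{app:conc}. For balanced clusters, a version of the first is in \cite{KKW26}.

\begin{lemma}[Walks are flat]\label{lem:flat}
For $t\ge t_0$, every entry of $M^t$ is at most $2/m$.
\end{lemma}

\begin{lemma}[Filter]\label{lem:poly}
Fix a constant $\sigma\in(0,1)$, and let $\gamma$ be sufficiently small. There is an explicit polynomial $p(z)=\sum_{t\in\I}c_tz^t$ such that $\|p(M)-\Pi\|\le2\sigma$ and
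\[
|\I|=O(\log 2m),\qquad 2t_0\le t=O(\varphi^{-2}\log2m)\ \text{ for }t\in\I,\qquad 1\le R:=\sum_t|c_t|=O(m^{O(\gamma)}).
\]
\end{lemma}

For an entrywise nonnegative matrix $X$, let $\rc X$ be the largest of its row sums and column sums.

\begin{lemma}[Concentration]\label{lem:conc}
Let $X=\sum_jX_j$ be a sum of independent, entrywise nonnegative matrices with at most $n$ rows and columns, and let $\xi\in(0,1]$. Suppose that $\rc{\E X}\le3$ and that always $\rc{X_j}\le\xi^2/(C\log n)$, where $C$ is a large constant. Then w.h.p.\ $\|X-\E X\|\le\xi$, and every row and column sum of $X$ is within $\xi$ of its expectation.
\end{lemma}

\section{Main Result}

\begin{thm}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
There is an absolute constant $c_0>0$ with the following property. Let $G$ have a $(\varphi,\epsilon)$-clustering with $\gamma=\epsilon/\varphi^2\le c_0$, all of whose clusters have at least $m$ vertices. For every $\delta\in[0,1]$ there is an oracle that is given $n,d,\varphi,\epsilon,m,\delta$ and, with high probability, finds $k$ and has
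\begin{itemize}[nosep]
\item error $O(\epsilon/\varphi^2)$,
\item preprocessing time $O^*\big(n\cdot m^{-\min\{\delta,1/2\}+O(\delta\gamma)}\big)$,
\item a data structure of size $O^*\big(n\cdot m^{-\delta+O(\delta\gamma)}\big)$,
\item query time $O^*\big(m^{\delta+O(\delta\gamma)}\big)$.
\end{itemize}
The error can be reduced to $O(\epsilon/\varphi)$ by multiplying these three bounds by $2^{O(\varphi^{-2}\log^2(2/\varphi))}$.
\end{thm}

The case $\delta<1/2$ follows from the case $\delta=1/2$ with $m$ replaced by $m^{2\delta}$. So from now on $\delta\ge1/2$. We may also assume $\gamma\ge c_0/n^2$. Otherwise we increase $\epsilon$ to $c_0\varphi^2/n^2$, and then the error bound $O(\gamma)|C_i|<1$ means exact recovery.

\begin{defn}[Parameter settings]
Let $\sigma$ be a small absolute constant, and let $c_0$ be small in terms of $\sigma$. Take $p$, $\I$, $c_t$ and $R$ from Lemma~\ref{lem:poly}. With $C$ a large constant chosen last, set
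\[
H=p(M),\quad \xi=\frac{\sigma^2}{(R+1)^2},\quad \Lambda=\frac{C\log n}{\xi^2},\quad \rho=\min\Big\{1,\frac\Lambda m\Big\},\quad r_\delta=\lceil\Lambda m^{1-\delta}\rceil .
\]
Note that $\Lambda=O(m^{O(\gamma)}\log n)$ and $\rho\ge1/m$.
\end{defn}

Section~\ref{sec:pre} describes the preprocessing. Section~\ref{sec:prio} shows how to resolve overlaps, and Section~\ref{sec:round} rounds the landmark matrix. Section~\ref{sec:query} builds an oracle with constant error. Sections~\ref{sec:vote} and~\ref{sec:clip} reduce the error, and Section~\ref{sec:wrap} completes the proof.

\subsection{Preprocessing}\label{sec:pre}

\begin{algorithm}[H]
\caption{\textsc{Preprocessing}}\label{alg:pre}
\begin{algorithmic}[1]
\State Put each vertex in $S$ independently with probability $\rho$.
\State For each $t\in\I$, form two independent $V\times S$ matrices $X_t$ and $Y_t$. In each, column $y$ is the empirical distribution of the endpoints of $r_{1/2}$ lazy walks of length $t$ from $y$.
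\State $K'\gets\rho^{-1}\sum_{t,t'\in\I}c_tc_{t'}X_t^\top Y_{t'}$, and $K\gets(K'+K'^\top)/2$.
\State $\wh S_1,\dots,\wh S_k\gets\textsc{Round}(K,12\sigma)$. \Comment{Section~\ref{sec:round}}
\State Build the tables for the parameters $1/2$ and $\delta$. \Comment{Section~\ref{sec:query}}
\State Use the first table to compute priorities. Store the priorities and the second table.
\end{algorithmic}
\end{algorithm}

Let $S_i=S\cap C_i$, and let $\Pi_S$ be the projection of $\mathbb R^S$ onto vectors that are constant on each $S_i$. Let $D$ be the $V\times V$ diagonal matrix with entries $1/\rho$ on $S$ and $0$ elsewhere.

\begin{lemma}[Landmarks]\label{lem:land}
With high probability:
\begin{enumerate}[label=(\arabic*),nosep]
\item $|S_i|=(1\pm\xi)\rho|C_i|$ for all $i$, and $M^t\1_S\le2\rho$ entrywise for all $t\in\I\cup\{t_0\}$.
\item $\|D^{1/2}(H-\Pi)\|\le3\sigma$.
\item $\|K-\Pi_S\|\le12\sigma$. Moreover, $K$ has at most $\Delta=O(\Lambda^5\sqrt m)$ nonzero entries per row and is computed in time $O^*(|S|\Delta)$.
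\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:conc}. From now on we condition on these events.

\subsection{Resolving overlaps}\label{sec:prio}

Let $T_j$ be unknown disjoint nonempty subsets of $V$, and let $A_j$ be sets with $|A_j\triangle T_j|\le\beta|T_j|$. Suppose we know numbers $n_j\in[|T_j|/2,2|T_j|]$. The procedure \textsc{Prioritize} starts with all indices active and works in rounds.

In each round, let $o_j$ be the number of elements of $A_j$ that lie in some other active set. The procedure obtains estimates $\wt o_j$ with $|\wt o_j-o_j|\le\beta|T_j|$, and retires every active $j$ with $\wt o_j\le10\beta n_j$. Indices that retire later receive higher priority, with ties broken in a fixed way.

\begin{lemma}\label{lem:prio}
\textsc{Prioritize} ends within $1+\log_2n$ rounds. For every $j$, at most $21\beta|T_j|$ elements of $A_j$ lie in a set of higher priority.
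\end{lemma}
\begin{proof}
Consider an element that lies in $a\ge2$ active sets $A_j$. It lies in at most one $T_j$, so it lies in $A_j\setminus T_j$ for at least $a/2$ active indices. Summing over active indices gives $\sum o_j\le2\beta\sum|T_j|$. An index that stays active has $o_j>4\beta|T_j|$. Hence the total size of the active $T_j$ at least halves in each round.

When $j$ retires, $o_j\le21\beta|T_j|$, and all indices of higher priority are active in that round.
\end{proof}

Giving each element to the set of highest priority that contains it therefore produces disjoint sets within $22\beta|T_j|$ of the $T_j$.

\subsection{Rounding the landmark matrix}\label{sec:round}

This subsection does not use the graph. For sparse matrices, the following theorem improves the error $O(\eta)$ obtained by Sinop \cite{Sin16} to $O(\eta^2)$, and it takes nearly linear time.

\begin{thm}[Rounding]\label{thm:round}
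There is an absolute constant $\eta_0>0$ with the following property. Let $S_1,\dots,S_k$ be an unknown partition of a set $S$ with $|S|\le n$. Let $K$ be a symmetric matrix with at most $\Delta\ge1$ nonzero entries per row and $\|K-\Pi_S\|\le\eta\le\eta_0$. Then w.h.p.\ $\textsc{Round}(K,\eta)$ runs in time $|S|\Delta\polylog n$ and returns $k$ disjoint sets with $|\wh S_i\triangle S_i|\le704\eta^2|S_i|$ for all $i$.
\end{thm}

Let $\theta\le1/400$ be a small constant, chosen so that every term $O(\theta)$ below is at most $1/100$. Set $\eta_0=\theta^2/40$, $\beta=32\eta^2$ and $\tau=40\eta$, so that $\tau\le\theta^2$. The \emph{support graph} joins $u,w\in S$ when $K(u,w)\ne0$.

\begin{algorithm}[H]
\caption{$\textsc{Round}(K,\eta)$}
\begin{algorithmic}[1]
\State $\mathcal A\gets\emptyset$.
\For{$1+\lceil\log_2n\rceil$ phases}
\State Make the sets in $\mathcal A$ disjoint, using \textsc{Prioritize} with exact counts. Call the results $\wh S_j$.
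\State Let $\wh\Pi$ project onto the span of the $\1_{\wh S_j}$. Compute vectors $\wt f_u$ from $K-\wh\Pi$ as in \eqref{eq:jl}.
\State Make each $y$ with $\|\wt f_y\|\ge1/(2\sqrt n)$ a seed with probability $\min\{1,C\|\wt f_y\|^2\log n\}$.
\For{each seed $y$}
\State $B(y)\gets$ the component of $y$ in the support graph on $\{u:\|\wt f_u-\wt f_y\|\le\theta\|\wt f_y\|\}$.
\State Accept $B(y)$ if $|B(y)|\cdot\|\wt f_y\|^2\ge1-10\theta$.
\EndFor
\For{each $B$ in a maximal disjoint family of accepted sets}
\State $B'\gets B\setminus\bigcup\{\wh S_j:|B\cap\wh S_j|>|\wh S_j|/10\}$.
\State Add $\{u:(K\1_{B'})(u)>1/2\}$ to $\mathcal A$.
\EndFor
\EndFor
\State \Return the sets in $\mathcal A$, made disjoint by \textsc{Prioritize}.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We maintain the invariant that $\mathcal A=\{A_j:j\in J\}$ for some $J\subseteq[k]$, with $|A_j\triangle S_j|\le\beta|S_j|$. Call the $k'=k-|J|$ other clusters \emph{missing}. We show that each phase preserves the invariant and finds at least half of the missing clusters. Lemma~\ref{lem:prio} then gives the error bound, since $22\beta=704\eta^2$.

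\paragraph{Subtracting the known clusters.} Write $\Pi_S=\Pi_J+\Pi'$, where $\Pi_J$ projects onto the span of $\{\1_{S_j}:j\in J\}$. By Lemma~\ref{lem:prio}, $|\wh S_j\triangle S_j|\le22\beta|S_j|$. The $S_j$ are disjoint and so are the $\wh S_j$. Hence for all reals $a_j$,
\[
\Big\|\sum_ja_j(\1_{S_j}-\1_{\wh S_j})\Big\|^2\le2\sum_ja_j^2|S_j\setminus\wh S_j|+2\sum_ja_j^2|\wh S_j\setminus S_j|\le44\beta\Big\|\sum_ja_j\1_{S_j}\Big\|^2 .
\]
By \eqref{eq:proj}, $\|\wh\Pi-\Pi_J\|\le\sqrt{44\beta}\le38\eta$, and so $\|K-\wh\Pi-\Pi'\|\le\tau$. Thus $K-\wh\Pi$ has $k'$ eigenvalues within $\tau$ of $1$, and the others are within $\tau$ of $0$. Let $Q$ project onto the eigenvectors of the first kind. Since $Q-\Pi'$ has rank at most $2k'$,
\begin{equation}\label{eq:frob}
\|Q-\Pi'\|\le2\tau,\qquad\|Q-\Pi'\|_F^2\le8\tau^2k'.
\end{equation}

\paragraph{The embedding.} Let $f_u=Q\1_u$. By \eqref{eq:maj} in Appendix~\ref{app:poly}, a polynomial $g$ of degree $O(\log n)$ satisfies $\|g(K-\wh\Pi)-Q\|\le\theta^2/(4\sqrt n)$. Let $\wt f_u=\Gamma g(K-\wh\Pi)\1_u$, where $\Gamma$ is a normalized Gaussian matrix with $O(\log n)$ rows. By the Johnson--Lindenstrauss lemma, w.h.p.\ $\Gamma$ preserves the norms and pairwise distances of the vectors $g(K-\wh\Pi)\1_u$ up to a factor $1\pm\theta$. Therefore
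\begin{equation}\label{eq:jl}
\big|\,\|\wt f_u-\wt f_w\|-\|f_u-f_w\|\,\big|\le\theta\|f_u-f_w\|+\theta^2/\sqrt n,
\end{equation}
and the same holds with $f_w$ and $\wt f_w$ replaced by $0$.

Call $y$ \emph{eligible} if $\|\wt f_y\|\ge1/(2\sqrt n)$. For eligible $y$, \eqref{eq:jl} gives $\|\wt f_y\|=(1\pm2\theta)\|f_y\|$ and
\begin{equation}\label{eq:ball}
\|f_u-f_y\|\le\tfrac\theta2\|f_y\|\ \Longrightarrow\ \|\wt f_u-\wt f_y\|\le\theta\|\wt f_y\|\ \Longrightarrow\ \|f_u-f_y\|\le2\theta\|f_y\|.
\end{equation}
Since $Q$ is a projection, $\sum_u\langle f_u,f_y\rangle^2=\|f_y\|^2$. This gives a packing bound: for $a<1$,
\begin{equation}\label{eq:pack}
\big|\{u:\|f_u-f_y\|\le a\|f_y\|\}\big|\cdot\|f_y\|^2\le(1-a)^{-2}.
\end{equation}

\begin{claim}[Soundness]\label{cl:sound}
For each accepted set $B$ there is a missing cluster $S_i$ with $|B\triangle S_i|=O(\theta)|S_i|$ and $|B\cap S_j|=O(\theta)|S_j|$ for all other missing $S_j$. Two accepted sets intersect if and only if they correspond to the same cluster.
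\end{claim}
\begin{proof}
Let $B=B(y)$. The acceptance test, \eqref{eq:ball} and \eqref{eq:pack} give $|B|\|f_y\|^2=1\pm O(\theta)$. So $Q(u,w)=\langle f_u,f_w\rangle=(1\pm O(\theta))/|B|$ for all $u,w\in B$. By \eqref{eq:frob}, the $B\times B$ submatrix of $\Pi'$ is within $O(\theta)$ of $\1\1^\top/|B|$ in operator norm.

The nonzero eigenvalues of this submatrix are the nonzero numbers $a_j=|B\cap S_j|/|S_j|$, for $j\notin J$. Hence one of them, say $a_i$, is $1-O(\theta)$, and the others are $O(\theta)$. Moreover,
\[
(1-O(\theta))|B|\le\1_B^\top\Pi'\1_B=\sum_{j\notin J}a_j|B\cap S_j|\le|B\cap S_i|+O(\theta)|B|.
\]
This proves the first statement.

Two sets that correspond to the same cluster both contain most of it, so they intersect. Conversely, suppose that $B(y)$ and $B(y')$ intersect. By \eqref{eq:ball}, $\|f_u-f_y\|=O(\theta)\|f_y\|$ on their union. By \eqref{eq:pack}, the union has size at most $(1+O(\theta))|B(y)|$. The same holds with $y'$ in place of $y$. So the two sets nearly coincide and correspond to the same cluster.
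\end{proof}

\begin{claim}[The error is reset]
If $B$ corresponds to $S_i$, then the set $A$ added to $\mathcal A$ satisfies $|A\triangle S_i|\le\beta|S_i|$.
\end{claim}
\begin{proof}
We have
\[
|B\setminus B'|\le10\sum_{j\in J}\frac{|B\cap\wh S_j|^2}{|\wh S_j|}=10\cdot\1_B^\top\wh\Pi\1_B\le10\big(\1_B^\top\Pi_J\1_B+\tau|B|\big)\le10\big(|B\setminus S_i|+\tau|B|\big)=O(\theta)|S_i|.
\]
For $j\in J$ we have $|B'\cap S_j|\le|\wh S_j|/10+22\beta|S_j|\le|S_j|/4$. Together with Claim~\ref{cl:sound}, this shows that $\Pi_S\1_{B'}$ is at least $3/4$ on $S_i$ and at most $1/4$ elsewhere. So $|((K-\Pi_S)\1_{B'})(u)|\ge1/4$ for every $u\in A\triangle S_i$. Hence $|A\triangle S_i|\le16\eta^2|B'|\le32\eta^2|S_i|$.
\end{proof}

\begin{claim}[Completeness]
With high probability, at least half of the missing clusters have an accepted set.
\end{claim}
\begin{proof}
Let $\nu_i=\1_{S_i}/|S_i|$. This is the column of $\Pi'$ at any element of a missing cluster $S_i$, and $\|\nu_i\|^2=1/|S_i|$. By \eqref{eq:frob}, at least half of the missing clusters satisfy $\sum_{u\in S_i}\|f_u-\nu_i\|^2\le16\tau^2$. Fix one of them, and let
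\[
U=\{u\in S_i:\|f_u-\nu_i\|\le\theta\|\nu_i\|/5\}.
\]
By Markov's inequality, $|S_i\setminus U|\le400\tau^2\theta^{-2}|S_i|\le\theta|S_i|$.

Suppose that disjoint sets $X,Y\subseteq S_i$ are joined by no edge of the support graph. Then $0=\1_X^\top K\1_Y\ge|X||Y|/|S_i|-\eta\sqrt{|X||Y|}$, so $|X||Y|\le\eta^2|S_i|^2$. It follows that the support graph on $U$ has a component $U'$ of size more than $2|U|/3$; otherwise its components could be grouped into two parts of size at least $|U|/3$ each. Taking $X=U'$ and $Y=U\setminus U'$ now gives $|U'|\ge(1-2\theta)|S_i|$.

Every $y\in U'$ is eligible, and $B(y)\supseteq U'$ by \eqref{eq:ball}. Thus
\[
|B(y)|\,\|\wt f_y\|^2\ge|U'|\,\|\wt f_y\|^2\ge(1-2\theta)^3(1-\theta/5)^2\ge1-10\theta .
\]
This bound shows that w.h.p.\ some $y\in U'$ is a seed, and that $B(y)$ is then accepted. It contains most of $S_i$, so it corresponds to $S_i$.
\end{proof}

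By the three claims, a phase adds exactly one set for each cluster that has an accepted set, and it has the required properties.

\paragraph{Running time.} The embedding takes $O(\log^2n)$ multiplications of a vector by $K-\wh\Pi$. Finding $B(y)$ by breadth-first search costs $O(|B(y)|\Delta\log n)$. By \eqref{eq:pack}, the sum of $|B(y)|$ over the seeds has expectation $O(|S|\log n)$. Its terms are independent and at most $|S|$, so the same bound holds w.h.p. The sets $B'$ are disjoint, so all products $K\1_{B'}$ together cost $O(|S|\Delta)$. Each round of \textsc{Prioritize} costs $O(\sum_j|A_j|)=O(|S|)$.
\end{proof}

\subsection{An oracle with constant error}\label{sec:query}

By Lemma~\ref{lem:land} and Theorem~\ref{thm:round}, the sets $\wh S_i$ are disjoint and $|\wh S_i\triangle S_i|=O(\sigma^2)|S_i|$. Define
\[
b_i=\1_{\wh S_i}/\rho,\qquad h_i=Hb_i,\qquad\beta_1=1800\sigma^2 .
\]

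\begin{lemma}\label{lem:h}
For each $i$, all but $\beta_1|C_i|$ vertices $x\in V$ satisfy $|h_i(x)-\1_{C_i}(x)|\le0.2$.
\end{lemma}
\begin{proof}
On $C_j$, the vector $\Pi b_i$ equals $|\wh S_i\cap S_j|/(\rho|C_j|)$. For $j\ne i$ we have $\wh S_i\cap S_j\subseteq S_j\setminus\wh S_j$. So by Lemma~\ref{lem:land}(1), $\Pi b_i$ is within $0.1$ of $\1_{C_i}$ at every vertex. Since $b_i=D^{1/2}\1_{\wh S_i}/\sqrt\rho$, Lemma~\ref{lem:land}(2) gives
\[
\|(H-\Pi)b_i\|^2\le9\sigma^2|\wh S_i|/\rho\le18\sigma^2|C_i|.
\]
At most $\beta_1|C_i|$ entries of this vector exceed $0.1$ in absolute value.
\end{proof}

\paragraph{The table.} To build the table for parameter $\delta$, run $r_\delta$ walks of length $t_0$ from every $y\in\bigcup_i\wh S_i$. Store each endpoint, together with the label of its starting point, in a dictionary. Let $w_i(z)$ be the number of stored walks with label $i$ and endpoint $z$, divided by $\rho r_\delta$. Then $\E w_i=M^{t_0}b_i$.

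\paragraph{The estimator.} Given $x$ and $t\in\I$, run $\lceil\Lambda m^\delta\rceil$ pairwise independent walks of length $t-t_0$ from $x$, and average $w_i$ over their endpoints. Let $e_{i,t}(x)$ be the median of $O(\log n)$ independent repetitions, and set $\wt h_i(x)=\sum_tc_te_{i,t}(x)$. The same walks serve all labels. A label that is never encountered has $\wt h_i(x)=0$.

A lazy walk of length $t$ is described by a word in $\mathbb Z_{2d}^t$. For the $j$-th walk we use the word $a_0+\sum_{l\ge1} j_la_l$, where the $j_l$ are the binary digits of $j$ and the $a_l$ are independent uniform words. These walks are pairwise independent. The words $a_l$ take space $O^*(1)$. They are drawn during preprocessing and reused for every query.

\begin{lemma}\label{lem:table}
With high probability, $|\wt h_i(x)-h_i(x)|\le0.05$ for all $x$ and $i$. The table has $O(\Lambda^2nm^{-\delta})$ entries, and all nonzero values $\wt h_i(x)$ for a given $x$ are found in time $O^*(\Lambda^{O(1)}m^\delta)$.
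\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flat}, $(M^{t-t_0}w_i)(x)$ is a sum of independent nonnegative terms, each at most $2/(m\rho r_\delta)\le2/\Lambda$. Its mean is $(M^tb_i)(x)\le2$. By Lemma~\ref{lem:conc} for scalars, w.h.p.\ it is within $\xi$ of its mean for all $x,i,t$.

The expected number of stored walks ending at a vertex is at most $2\rho r_\delta$. So w.h.p.\ every vertex receives $O(\rho r_\delta+\log n)$ of them. As $\Lambda m^{-\delta}\le\rho r_\delta\le2\Lambda^2$, each lookup returns $O(\Lambda^2)$ entries, and $\max_zw_i(z)=O(m^\delta)$.

Fix such a table. The value of $w_i$ at the end of one query walk has mean $(M^{t-t_0}w_i)(x)\le3$, and hence variance $O(m^\delta)$. The average over one repetition has variance $O(1/\Lambda)\le\xi^2/10$. By Chebyshev's inequality and the choice of the median, w.h.p.\ $|e_{i,t}(x)-(M^tb_i)(x)|\le2\xi$ for all $x,i,t$. The total error is at most $2R\xi\le0.05$. The size bound follows from $|S|\le2\rho n$.
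\end{proof}

Let $A_i$ be the set where the estimator for parameter $1/2$ exceeds $0.45$. Let $A_i'$ be the set where the estimator for parameter $\delta$ exceeds $0.55$. By Lemmas~\ref{lem:h} and~\ref{lem:table}, $A_i'\subseteq A_i$, and both sets differ from $C_i$ in at most $\beta_1|C_i|$ vertices.

During preprocessing we run \textsc{Prioritize} on the sets $A_i$, with $T_i=C_i$, $\beta=\beta_1$ and $n_i=|\wh S_i|/\rho$. In each round we draw a fresh sample of $V$ at rate $\rho$, list the sets that contain each sampled vertex, and scale the resulting counts by $1/\rho$. Either $\rho=1$ or $\rho|C_i|\ge\Lambda$. Since $o_i\le2|C_i|$, Chernoff bounds show that w.h.p.\ all estimates are within $\beta_1|C_i|$.

The \emph{coarse label} of $x$ is the index $i$ of highest priority with $x\in A_i'$, or $\bot$ if there is none. Let $\wt C_i$ be the set of vertices with coarse label $i$. These sets are disjoint. By Lemma~\ref{lem:prio} and the inclusions $A_j'\subseteq A_j$,
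\begin{equation}\label{eq:coarse}
|\wt C_i\triangle C_i|\le22\beta_1|C_i|\le|C_i|/10\qquad\text{for all }i.
\end{equation}

\subsection{Reducing the error to $O(\epsilon/\varphi^2)$}\label{sec:vote}

Let $t_1=\lceil\lambda^{-1}\ln(1/\gamma)\rceil=O(\varphi^{-2}\log n)$. To answer a query $x$, run $O(\log n)$ independent walks of length $t_1$ from $x$ and compute the coarse labels of their endpoints. Return $i$ if more than half of these labels equal $i$, and return $\bot$ if there is no such $i$. The words describing the walks are again fixed during preprocessing. Let $\wh C_i$ be the set of vertices that receive label $i$.

\begin{lemma}\label{lem:vote}
With high probability, $|\wh C_i\triangle C_i|=O(\gamma)|C_i|$ for all $i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:spec}, $\|M^{t_1}-\Pi\|\le\epsilon t_1+e^{-\lambda t_1}+2\sqrt\gamma=O(\sqrt\gamma)$. By \eqref{eq:coarse} and disjointness, $\Pi\1_{\wt C_i}$ is within $0.1$ of $\1_{C_i}$ at every vertex. Hence $M^{t_1}\1_{\wt C_i}$ is within $0.3$ of $\1_{C_i}$ at all but $O(\gamma)|C_i|$ vertices. By Hoeffding's inequality, w.h.p.\ the walks estimate $(M^{t_1}\1_{\wt C_i})(x)$ within $0.1$ for all $x$ and $i$.
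\end{proof}

\subsection{Reducing the error to $O(\epsilon/\varphi)$}\label{sec:clip}

Let $\clip(a)$ be the point of $[-\varphi,\varphi]$ closest to $a$. Define
\[
\kappa(a,b)=a+\tfrac14\clip(b-a),\qquad(\Phi g)(x)=\frac1d\sum_{y\sim x}\kappa(g_x,g_y).
\]
The function $\kappa$ is nondecreasing in both arguments, lies between them, and commutes with adding a constant to both. In particular it is $1$-Lipschitz for the maximum norm. It also satisfies $\kappa(1-a,1-b)=1-\kappa(a,b)$. The map $\Phi$ preserves both $[0,1]^V$ and the sum of the coordinates.

\begin{lemma}[Clipped diffusion contracts]\label{lem:clip}
For $g\in[0,1]^V$,
\[
\|(I-\Pi)\Phi g\|^2\le\Big(1-\frac{\varphi^2}{16}\Big)\|(I-\Pi)g\|^2+\frac{\varphi\epsilon}2\|g\|_1 .
\]
\end{lemma}
\begin{proof}
Let $\psi(a)=\max_{|b|\le\varphi}(ab-b^2/2)$ be the Huber function. It is convex and even, with $\psi'=\clip$ and $\frac12\clip(a)^2\le\psi(a)\le\varphi|a|$. Put $\Psi(g)=\frac1{4d}\sum_{xy\in E}\psi(g_x-g_y)$. Then $\Phi g=g-\nabla\Psi(g)$, and Cauchy--Schwarz gives
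\[
\|\nabla\Psi(g)\|^2\le\frac1{8d}\sum_{xy\in E}\clip(g_x-g_y)^2\le\Psi(g).
\]
Let $z=\Pi g$. By convexity, $\langle\nabla\Psi(g),g-z\rangle\ge\Psi(g)-\Psi(z)$. Therefore
\[
\|(I-\Pi)\Phi g\|^2\le\|\Phi g-z\|^2\le\|g-z\|^2-\Psi(g)+2\Psi(z).
\]
Only edges between clusters contribute to $\Psi(z)$, each at most $\varphi(z_x+z_y)/(4d)$. So $\Psi(z)\le\varphi\epsilon\|g\|_1/4$.

It remains to show that $\Psi(g)\ge\frac{\varphi^2}{16}\|g-z\|^2$. Let $f:C_i\to[0,1]$ vanish on at least half of $C_i$. Choosing $b=\pm\varphi(f_x+f_y)/2$ in the definition of $\psi$ gives
\[
\psi(f_x-f_y)\ge\frac\varphi2|f_x^2-f_y^2|-\frac{\varphi^2}4(f_x^2+f_y^2).
\]
Expansion of the level sets of $f^2$ gives $\sum|f_x^2-f_y^2|\ge\varphi d\|f\|^2$, where the sum is over edges inside $C_i$. Hence $\sum\psi(f_x-f_y)\ge\frac{\varphi^2d}4\|f\|^2$.

Apply this to the positive and negative parts of $g-\mu$ on $C_i$, where $\mu$ is a median of $g$ on $C_i$. Since $\psi$ is superadditive on $[0,\infty)$, we obtain
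\[
\sum\psi(g_x-g_y)\ge\frac{\varphi^2d}4\sum_{x\in C_i}(g_x-\mu)^2\ge\frac{\varphi^2d}4\sum_{x\in C_i}(g_x-z_x)^2 .
\]
Summing over the clusters completes the proof.
\end{proof}

Let $t_2=\lceil16\varphi^{-2}\ln(2/\varphi)\rceil$ and $g_i=\Phi^{t_2}\1_{\wh C_i}$. By Lemma~\ref{lem:vote}, $\|(I-\Pi)\1_{\wh C_i}\|^2\le|\wh C_i\triangle C_i|=O(\gamma)|C_i|$. Iterating Lemma~\ref{lem:clip} gives
\[
\|(I-\Pi)g_i\|^2\le\varphi\cdot O(\gamma)|C_i|+\frac{8\epsilon}\varphi|\wh C_i|=O(\epsilon/\varphi)|C_i|.
\]
One step of $\Phi$ changes the average over any cluster by at most $\varphi\epsilon/4$, so $t_2$ steps change it by $O(\gamma)$. Initially, $\Pi\1_{\wh C_i}$ is within $O(\gamma)$ of $\1_{C_i}$ at every vertex. Consequently,
\begin{equation}\label{eq:fine}
|g_i(x)-\1_{C_i}(x)|\le0.3\quad\text{for all but }O(\epsilon/\varphi)|C_i|\text{ vertices }x .
\end{equation}

\paragraph{Local evaluation.} Let $q=Ct_2^4$. To estimate $(\Phi^tg)(x)$, sample $q$ random neighbors $y$ of $x$, recursively estimate $\Phi^{t-1}g$ at $x$ and at each $y$, and average the resulting values of $\kappa$. The recursion tree has $(q+1)^{t_2}$ leaves, at which we call the oracle of Section~\ref{sec:vote}. The same tree is used for all labels.

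Fix $x$ and $i$. Suppose a node of the tree were given the exact values of its children. By Hoeffding's inequality, it would err by more than $1/(10t_2)$ with probability at most $2\exp(-q/(50t_2^2))$. By a union bound, with probability $0.9$ this happens at no node. In that case the Lipschitz property of $\kappa$ bounds the error at the root by $0.1$.

We use $O(\log n)$ independent trees, fixed during preprocessing, and return $i$ if its estimate exceeds $1/2$ in a strict majority of them. If there is no such $i$, we return $\bot$. The answer is well defined: for $i\ne j$ we have $\1_{\wh C_i}\le1-\1_{\wh C_j}$, so by the monotonicity and symmetry of $\kappa$, the estimates for $i$ and $j$ in any one tree sum to at most $1$. By \eqref{eq:fine}, this oracle has error $O(\epsilon/\varphi)$ w.h.p.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:wrap}

\begin{proof}
Theorem~\ref{thm:round} returns exactly $k$ sets, and Lemma~\ref{lem:vote} gives error $O(\gamma)$. All randomness is drawn during preprocessing, so the answers are consistent.

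We have $|S|\le2\Lambda n/m$. Computing and rounding $K$ takes time $O^*(|S|\Delta)=O^*(\Lambda^{O(1)}n/\sqrt m)$. The same bound covers both tables, since $\delta\ge1/2$. It also covers the priorities, which need $O(\rho n\log n)$ evaluations of the estimator for parameter $1/2$.

We store the table for $\delta$, the priorities of $k\le n/m$ labels, and $O^*(1)$ random symbols. A query computes $O(\log n)$ coarse labels, each in time $O^*(\Lambda^{O(1)}m^\delta)$. As $\Lambda=O(m^{O(\gamma)}\log n)$, the three stated bounds follow.

Section~\ref{sec:clip} gives error $O(\epsilon/\varphi)$ at the cost of a factor $(q+1)^{O(t_2)}\log n=2^{O(\varphi^{-2}\log^2(2/\varphi))}\log n$.
\end{proof}

Corollary~\ref{cor:linear} follows by taking $m=1$ and querying every vertex.

\appendix

\section{Proof of Lemma~\ref{lem:poly}}\label{app:poly}

The majority polynomial
\[
g_\ell(z)=\sum_{j=\ell}^{2\ell-1}\binom{2\ell-1}jz^j(1-z)^{2\ell-1-j}
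\]
is divisible by $z^\ell$. The absolute values of its coefficients sum to at most $3^{2\ell-1}$. For $|z|\le0.1$ we have $|g_\ell(z)|\le4^\ell\cdot0.1^\ell\cdot1.1^\ell$. Since $g_\ell(1-z)=1-g_\ell(z)$,
\begin{equation}\label{eq:maj}
|g_\ell(z)|\le2^{-\ell}\ \text{ if }|z|\le0.1,\qquad|1-g_\ell(z)|\le2^{-\ell}\ \text{ if }|1-z|\le0.1 .
\end{equation}
Set
\[
s=\min\Big\{\Big\lfloor\frac1{10\epsilon}\Big\rfloor,\ t_0+\Big\lceil\frac3\lambda\Big\rceil\Big\},\qquad\ell=\Big\lceil\log_2\frac1\sigma\Big\rceil+\Big\lceil\frac{2t_0}s\Big\rceil,\qquad p(z)=g_\ell(z^s).
\]
For small $\gamma$ we have $3/\lambda\le s\le1/(10\epsilon)$. Hence $(1-\epsilon)^s\ge0.9$ and $(1-\lambda)^s\le0.1$. By Lemma~\ref{lem:spec} and \eqref{eq:maj}, $\|p(M)-P\|\le\sigma$. So $\|p(M)-\Pi\|\le\sigma+2\sqrt\gamma\le2\sigma$.

The exponents occurring in $p$ lie in $\I=\{s\ell,s(\ell+1),\dots,s(2\ell-1)\}$. They are at least $2t_0$ and at most $O(s+t_0)=O(\varphi^{-2}\log2m)$. Finally, $2t_0/s\le\max\{2,40\epsilon t_0\}$, so $|\I|=\ell=O(1+\gamma\log m)$. Thus $1=p(1)\le R\le9^\ell=O(m^{O(\gamma)})$. \qed

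\section{Proof of Lemma~\ref{lem:flat}}

Let $u$ be a probability vector. Then $\|\Pi u\|^2=\sum_iu(C_i)^2/|C_i|\le1/m$. Since $M^2\preceq M$, Lemma~\ref{lem:spec} gives
\[
\|Mu\|^2\le u^\top Mu\le\|u\|^2-\lambda\big(\|u\|^2-1/m\big).
\]
By induction, $\|M^t\1_x\|^2\le1/m+(1-\lambda)^t$, which is at most $2/m$ for $t=t_0/2$. Cauchy--Schwarz now gives $M^{t_0}(x,y)\le2/m$. Entries of higher powers are averages of entries of $M^{t_0}$. \qed

\section{Collision counting (Proofs of Lemmas~\ref{lem:conc} and~\ref{lem:land})}\label{app:conc}

We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tro12}. Let $Z_j$ be independent $d_1\times d_2$ matrices with mean zero and $\|Z_j\|\le L$. If $\|\sum\E Z_jZ_j^\top\|$ and $\|\sum\E Z_j^\top Z_j\|$ are at most $v$, then
\[
\Pr\Big[\Big\|\sum Z_j\Big\|\ge\xi\Big]\le(d_1+d_2)\exp\Big(-\frac{\xi^2/2}{v+L\xi/3}\Big).
\]

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
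Let $a=\xi^2/(C\log n)$ and $Z_j=X_j-\E X_j$. A nonnegative matrix $Y$ satisfies $\|Y\|\le\rc Y$, so $\|Z_j\|\le2a$. We have $\sum\E Z_jZ_j^\top\preceq\sum\E X_jX_j^\top$. The right side is symmetric and nonnegative, and its row sums are at most $3a$ because $X_jX_j^\top\1\le aX_j\1$ entrywise. The transposed sum is bounded in the same way. Bernstein's inequality with $v=3a$ gives the first claim, and its scalar case gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:land}]
Let $F$ and $F'$ each be $\Pi$ or a power $M^t$ with $t\in\I\cup\{t_0\}$. These matrices are symmetric and doubly stochastic, with entries at most $2/m$. The matrix
\[
FDF'=\sum_{x\in S}\rho^{-1}(F\1_x)(F'\1_x)^\top
\]
has mean $FF'$. If $\rho=1$, it equals its mean. Otherwise each term has $\rc{\cdot}\le2/\Lambda$, and Lemma~\ref{lem:conc} applies. So w.h.p.\ $\|FDF'-FF'\|\le\xi$, and the row sums $F\1_S/\rho$ are within $\xi$ of $1$. This proves (1).

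Let $W=H-\Pi$. It is a linear combination of such matrices, with coefficients of total absolute value at most $R+1$. Hence
\[
\|D^{1/2}W\|^2=\|WDW\|\le\|W\|^2+(R+1)^2\xi\le5\sigma^2 ,
\]
which proves (2).

For (3), note that $H^2-\Pi=\Pi W+W\Pi+W^2$ and $\|D^{1/2}\Pi\|^2\le2$. So $\|D^{1/2}(H^2-\Pi)D^{1/2}\|\le9\sigma$. By (1), the $S\times S$ block of $D^{1/2}\Pi D^{1/2}$ is within $\xi$ of $\Pi_S$. Therefore
\begin{equation}\label{eq:HS}
\|\rho^{-1}(H^2)_{S\times S}-\Pi_S\|\le10\sigma .
\end{equation}

Now fix $S$ and write $r=r_{1/2}$. Let $N_t=\E X_t$, which consists of the columns of $M^t$ indexed by $S$. Its column sums are $1$, its row sums are at most $2\rho$, and its entries are at most $2/m$. Each vertex is the endpoint of at most $2\rho r$ walks of $X_t$ in expectation. So w.h.p.\ it is the endpoint of $O(\rho r+\log n)$ of them, and the same holds for $Y_t$.

Fix $t,t'\in\I$. We replace $N_t$ and $N_{t'}$ by their estimates one at a time.
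\begin{itemize}
\item In $\rho^{-1}X_t^\top N_{t'}$, a walk from $y$ to $z$ contributes row $z$ of $N_{t'}$, scaled by $1/(\rho r)$ and placed in row $y$. This term has $\rc\cdot\le2/r\le2/\Lambda$. The mean $\rho^{-1}N_t^\top N_{t'}$ has $\rc\cdot\le2$. By Lemma~\ref{lem:conc}, w.h.p.\ the sum is within $\xi$ of its mean and has $\rc\cdot\le3$.
\item Condition on $X_t$. In $\rho^{-1}X_t^\top Y_{t'}$, a walk from $y$ to $z$ contributes row $z$ of $X_t$, scaled by $1/(\rho r)$ and placed in column $y$. Since $\rho r^2\ge\Lambda^2$, this term has $\rc\cdot=O(\rho r+\log n)/(\rho r^2)=O(1/\Lambda)$. By Lemma~\ref{lem:conc}, w.h.p.\ the sum is within $\xi$ of its conditional mean $\rho^{-1}X_t^\top N_{t'}$.
\end{itemize}
Summing with the coefficients $c_tc_{t'}$ gives $\|K'-\rho^{-1}(H^2)_{S\times S}\|\le2R^2\xi\le2\sigma$. Together with \eqref{eq:HS}, this yields $\|K-\Pi_S\|\le12\sigma$.

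Each landmark starts $O(|\I|r)$ walks. Each of these shares its endpoint with $O(|\I|(\rho r+\log n))=O(\Lambda^3)$ other walks. Enumerating these collisions gives the bounds on sparsity and running time.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We use Friedman's theorem \cite{Fri08} in the following form. For even $m$, the union of $20$ independent uniform perfect matchings on $m$ vertices has second adjacency eigenvalue at most $2\sqrt{19}+o(1)<10$ with probability $1-o(1)$. We write $\partial U$ for the set of edges leaving $U$.

\subsection{The error cannot be $o(\epsilon/\varphi)$}

Let $d=\lfloor1/(4\varphi)\rfloor$ and $b=\lfloor\epsilon dm\rfloor$. Then $b=\Theta(\epsilon m/\varphi)$ and $b\le m/200$. Let $X$ and $Y$ be copies of a $20$-regular graph on $m$ vertices in which $|\partial U|\ge|U|$ whenever $|U|\le m/2$. Add a set $Z$ of $b$ new vertices, match it into $X$, and match it into $Y$. Add self-loops to make the graph $d$-regular.

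Let $U\subseteq X\cup Z$ have size at most $(m+b)/2$. At least $|U\cap X|/2$ edges join $U\cap X$ to $X\setminus U$. All but at most $|U\cap X|$ vertices of $U\cap Z$ have a neighbor in $X\setminus U$. So at least $|U|/4\ge\varphi d|U|$ edges leave $U$ inside $X\cup Z$.

It follows that $(X\cup Z,Y)$ and $(X,Y\cup Z)$ are both $(\varphi,\epsilon)$-clusterings, and they disagree on $Z$. Taking $k/2$ disjoint copies proves part (1).

\subsection{Preprocessing versus query probes}

\paragraph{The hard distribution.} Let $q=\epsilon/(4000\varphi)$. A \emph{block} is generated as follows. The base graph is the union of $20$ independent uniform perfect matchings on $[m]$. Each base vertex $u$ gets a uniform hidden bit $s_u\in\{\pm1\}$. Each base edge $e$ is \emph{free} independently with probability $q$. Let $\zeta_e$ be a uniform sign if $e$ is free, and $\zeta_e=1$ otherwise. The edge $e=uw$ gets the sign $\omega_e=s_us_w\zeta_e$.

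The block has vertex set $[m]\times\{\pm1\}$, and it joins $(u,a)$ to $(w,a\omega_e)$ for each base edge $e=uw$. We add self-loops to reach degree $d=\lfloor1/\varphi\rfloor$. The \emph{side} of $(u,a)$ is $as_u$, and $C_0$ is the set of vertices on side $+1$. A probe to the block can be simulated by a probe to the base graph that also reveals the sign of the edge.

Put $\alpha=2000q\le1/100$. Call the block \emph{good} if the base graph has second eigenvalue at most $10$ and $|\partial C_0|\le\alpha m$. Since $\E|\partial C_0|=10qm$, a block is good with probability at least $0.99$.

\begin{lemma}
A good block has a $(\varphi,\epsilon)$-clustering into a set $C$ and its complement, with $|C\triangle C_0|\le m/100$.
\end{lemma}
\begin{proof}
Let $U$ be a set of at most $0.6m$ vertices of the block. Let $f(u)\in\{0,1,2\}$ count its vertices above $u$. Summing over base edges,
\[
|\partial U|\ge\sum_{uw}|f(u)-f(w)|\ge\frac12\sum_{uw}(f(u)-f(w))^2\ge5\Big(\|f\|^2-\frac{|U|^2}m\Big)\ge2|U| .
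\]
Choose $C$ to minimize $|\partial C|$ subject to $|C\triangle C_0|\le m/10$. Then $|\partial C|\le\alpha m$. Also $2|C\triangle C_0|\le|\partial C|+|\partial C_0|$, so $|C\triangle C_0|\le\alpha m$. Both parts have outer conductance at most $\alpha/(0.99d)\le\epsilon$.

Let $U\subseteq C$ with $|U|\le|C|/2$. If $|U|\le m/20$, then moving $U$ out of $C$ cannot shrink the cut. So at least half of $\partial U$ stays inside $C$, and $|E(U,C\setminus U)|\ge|U|$. If $|U|>m/20$, then $|E(U,C\setminus U)|\ge2|U|-\alpha m\ge|U|$. The complement of $C$ is treated in the same way, and $\varphi d\le1$.
\end{proof}

\paragraph{Reduction to one block.} Let $G$ consist of $k/2$ independent blocks, each conditioned on being good. Choose a uniformly random block and two independent uniform vertices $y,x$ in it. With probability at least $0.9-0.02-0.01$, the oracle's labels for $y$ and $x$ correctly tell whether they are on the same side. With probability at least $0.99$, preprocessing makes at most $200\Tpre/k$ probes into this block.

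Now simulate the other blocks, stop if preprocessing exceeds this budget, and drop the conditioning on the chosen block. We obtain an algorithm that wins the following game with probability at least $0.85$.
\begin{enumerate}[nosep]
\item It learns $y$ and makes at most $200\Tpre/k+T$ probes to a random signed base graph. It is also told the hidden bit of every vertex seen so far.
\item It receives a uniform base vertex $v$, makes at most $T$ more probes, and guesses $s_v$.
\end{enumerate}
Let $N=200\Tpre/k+2T+1$. We will prove that
\begin{equation}\label{eq:goal}
T=\Omega\big((m/N)^{1+q/3}\big).
\end{equation}
If $T\le\Tpre/k$, this gives $T=\Omega((n/\Tpre)^{1+q/3})$. Otherwise $N=O(T)$, and it gives $T=\Omega(m^{1/2+q/15})$. So \eqref{eq:goal} implies part (2). Since $T\ge1$, in proving it we may assume that $N\le m/1000$.

\paragraph{Collisions.} Reveal the matchings as they are probed, and ignore probes whose answers are already known. A vertex is \emph{touched} once it has been given to the algorithm, probed, or returned as an answer. At most $2N$ vertices are ever touched. Given the past, a probe returns any particular vertex with probability at most $2/m$. It is a \emph{collision} if it returns a touched vertex, which has probability at most $4N/m$.

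With probability at least $1-2N/m$, the vertex $v$ is untouched in the first stage; assume that it is. Let $\mathcal T$ be the tree rooted at $v$ that grows by attaching the answer of each non-colliding probe made from a vertex of $\mathcal T$. Every other revealed edge that meets $\mathcal T$ is a collision.

Let $h=\lfloor\log_{20}(m/(1000N))\rfloor$. Call a vertex of $\mathcal T$ \emph{shallow} if its depth is less than $h$. There are at most $20^h$ shallow vertices, and at most $20^{h+1}$ probes are made from them. So the probability that some collision has a shallow endpoint is at most
\[
20^{h+1}\cdot\frac{4N}m+T\cdot\frac{2\cdot20^h}m\le82\cdot20^h\cdot\frac Nm\le0.082 .
\]

\paragraph{Generating the signs lazily.} Hidden bits of vertices outside $\mathcal T$ are drawn when those vertices are first touched. Consider a new edge $e$ of $\mathcal T$, from a parent $u$ to a child $w$. As $s_w$ is a fresh uniform bit, the sign $\omega_e$ is uniform and independent of the past and of whether $e$ is free. Given $\omega_e$, we have $s_w=s_u\omega_e$ if $e$ is not free, while $s_w$ is a fresh uniform bit if $e$ is free. We may therefore draw $\omega_e$ now and decide later whether $e$ is free.

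Hidden bits in $\mathcal T$ are needed only to produce the signs of collision edges. When $s_w$ is needed, we climb from $w$ towards $v$ and decide for each edge whether it is free. We stop upon reaching a vertex whose bit is already determined, or upon finding a free edge, in which case we draw the bit of its lower endpoint. This determines the bits of all vertices visited. If the climb reaches $v$, we say that $v$ is \emph{exposed}.

After each climb, every decided edge has a lower endpoint whose bit is determined. So a climb never crosses an edge decided earlier. Until $v$ is exposed, a climb from depth at least $h$ thus exposes it with conditional probability at most $(1-q)^h$. The second stage has at most $4TN/m$ collisions in expectation, and each causes at most two climbs.

If $v$ is untouched in the first stage and is never exposed, then $s_v$ is never drawn, and the guess is correct with probability $1/2$. Winning with probability $0.85$ therefore requires
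\[
0.002+0.082+\frac{8TN}m(1-q)^h\ge0.7 .
\]
Since $\ln20<3$, we have $(1-q)^h=O((N/m)^{q/3})$. This proves \eqref{eq:goal}. \qed

\end{document}
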